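\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Hopf--Lax proof of gradient estimates]
{A Hopf--Lax proof of gradient estimates\\
for exponentially harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
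Jin and Zhang recently bounded the gradient of an exponentially harmonic
function by its oscillation, on complete manifolds with \(\Ric_g\geq-Kg\).
We give a short proof of their estimate, with an explicit constant.
The Hopf--Lax transform turns the equation into a linear differential
inequality on \(M\times(0,\infty)\), and a single barrier finishes the
argument. The only tools are the first and second variation formulas for
geodesics. We then sharpen their one-sided estimate to the linear form of
Cheng and Yau, and recover their Liouville theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper \((M^n,g)\), \(n\geq2\), is a complete connected Riemannian
manifold without boundary. Exponentially harmonic functions are the critical
points of the energy \(\int(e^{|\nabla u|^2/2}-1)\,dV_g\), that is, the
solutions of \(\divg(e^{|\nabla u|^2/2}\nabla u)=0\). We work with \(C^2\)
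solutions and use the equation only in the expanded form
\begin{equation}\label{eq:eh}
\Delta u+\nabla^2u(\nabla u,\nabla u)=0.
\end{equation}
If \(u\) is a solution, then so are \(-u\) and \(u-c\) for \(c\in\R\).

The model for the results below is the theorem of Cheng and Yau \cite{CY}:
when \(\Ric_g\geq-Kg\), a positive harmonic function on a ball of radius
\(2R\) satisfies \(|\nabla u|\leq C_n(R^{-1}+\sqrt K)\,u\) on the concentric
ball of radius \(R\). It contains Yau's Liouville theorem \cite{Yau}.
For quasilinear equations, the linearized operator applied to a radial cutoff
produces the term \(\nabla^2r(\nabla u,\nabla u)\), which a lower Ricci bound
does not control. Thus the maximum principle argument of Kotschwar and Ni
\cite{KN} for \(p\)-harmonic functions assumes a lower bound on the sectional
curvature. Wang and Zhang \cite{WZ} weakened this to a Ricci bound by using
Moser iteration instead.

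The history of \eqref{eq:eh}, which goes back to Eells and Lemaire \cite{EL},
is similar. The Liouville theorems of Hong \cite{Hong} and of Wu, Ruan and
Yang \cite{WRY} involve sectional curvature hypotheses. Shen \cite{Shen}
proved a Liouville theorem for bounded solutions on Finsler manifolds.
In Euclidean space, Evans and Smart \cite{ES} obtained interior gradient
bounds for a rescaled form of \eqref{eq:eh} by Bernstein's method.
Jin and Zhang \cite{JZ} then established local gradient estimates under a
lower Ricci bound alone. Their proof combines an energy comparison, volume
comparison, a Bochner identity, Saloff-Coste's Sobolev inequality, and a Moser
iteration for an operator that is not uniformly elliptic.

We give a proof that needs none of these. Write
\(\osc_Uu=\sup_Uu-\inf_Uu\). The following is \cite[Theorem~1.1]{JZ}, with
an explicit constant and with \(C^2\) in place of \(C^3\).

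\begin{theorem}\label{thm:gradient}
Assume \(\Ric_g\geq-Kg\), where \(K\geq0\). For all \(p\in M\) and \(R>0\),
every bounded solution \(u\in C^2(B_{4R}(p))\) of \eqref{eq:eh} satisfies
\[
\sup_{B_R(p)}|\nabla u|
\leq36\left(\frac{\sqrt n}{R}+\sqrt K\right)\osc_{B_{4R}(p)}u.
\]
\end{theorem}

Together with a radial barrier, this yields the Cheng--Yau estimate for
\eqref{eq:eh}. Here and below, \(C_n\) stands for various positive constants
determined by \(n\).

\begin{theorem}\label{thm:one-sided}
Assume \(\Ric_g\geq-Kg\), where \(K\geq0\). Every solution
\(u\in C^2(B_{4R}(p))\) of \eqref{eq:eh} that is bounded below by a constant
\(c\) satisfies
\[
|\nabla u(x)|\leq C_n\left(\frac1R+\sqrt K\right)(u(x)-c),
\qquad x\in B_R(p).
\]
\end{theorem}

\begin{remark}
Put \(t=(R^{-1}+\sqrt K)(u(x)-c)\). The bound in \cite[Theorem~1.3]{JZ} is
\(C_n\Psi_k(t)\), where \(\Psi_k(t)=t^{1/k}e^{t^2/(2k)}\) and
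\(k=\max\{n-1,2\}\). Since \((t/\Psi_k(t))^k=t^{k-1}e^{-t^2/2}\) is bounded,
Theorem~\ref{thm:one-sided} implies that bound. It improves on it both for
small and for large \(t\).
\end{remark}

In particular, we recover \cite[Theorem~1.5 and Corollary~1.6]{JZ}.

\begin{theorem}\label{thm:liouville}
Assume \(\Ric_g\geq0\) and fix \(p\in M\). A solution \(u\in C^2(M)\) of
\eqref{eq:eh} is constant provided that one of the quantities
\(u(p)-\inf_{B_R(p)}u\) and \(\sup_{B_R(p)}u-u(p)\) is \(o(R)\) as
\(R\to\infty\). This applies to every solution that is bounded on one side.
\end{theorem}

The idea behind Theorem~\ref{thm:gradient} is as follows. The Hopf--Lax
transform
\[
Qu(z,t)=\sup_y\left\{u(y)-\frac{d(y,z)^2}{2t}\right\}
\]
solves \(v_t=\frac12|\nabla v|^2\). Where \(v\) is smooth, differentiating
this gives \(v_{tt}=\nabla^2v(\nabla v,\nabla v)\). So on \(Qu\) the operator
in \eqref{eq:eh} acts as the \emph{linear} operator \(\Delta+\partial_t^2\).
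Inequalities for \(Qu\) and \(Q(-u)\) can therefore be added, and a radial
cutoff costs only its Laplacian. The sum \(Qu+Q(-u)\) vanishes at \(t=0\),
with slope \(|\nabla u|^2\). The interior estimate for \(u\) thus becomes a
boundary estimate, which is proved with a barrier.

Several ingredients have precedents. For the infinity Laplacian, convexity of
\(Qu\) in \(t\) is due to Juutinen and Saksman \cite{JS}; see also Armstrong,
Crandall, Julin and Smart \cite{ACJS}. For the Laplacian, the propagation of
one-sided bounds by \(Q\) under a lower Ricci bound is developed by Mondino
and Semola \cite{MS}, following ideas of Caffarelli--C\'ordoba and Petrunin.
Zhang and Zhu \cite{ZZ} used a Hopf--Lax construction to prove Lipschitz
estimates for harmonic maps. Lemma~\ref{lem:hopf-lax} combines these two
properties of \(Q\), and adds a parameter that gives the correct scaling when
the oscillation is small. The concave profile of our barrier comes from the
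method of Ishii and Lions \cite{IL}; see Andrews and Xiong \cite{AX} for
related global two-point estimates on manifolds. Support functions are used as
in Calabi \cite{Calabi}, and the weighted maximum in Lemma~\ref{lem:harnack}
is a standard device from the theory of Krylov and Safonov \cite{KS}. No result
of these papers is used in the proofs.

Section~\ref{sec:support} constructs two support functions, and
Section~\ref{sec:gradient} completes the proof of Theorem~\ref{thm:gradient}.
Theorems~\ref{thm:one-sided} and~\ref{thm:liouville} are deduced from it in
Sections~\ref{sec:one-sided} and~\ref{sec:liouville}.

\section{Distance comparison and a Hopf--Lax inequality}\label{sec:support}

From now on \(\Ric_g\geq-Kg\) with \(K\geq0\). The sign of the curvature
tensor is such that \(X\mapsto\Rm(X,Y,Y,X)\) has trace \(\Ric_g(Y,Y)\).

Let \(\gamma:[0,1]\to M\) be a geodesic, possibly constant. We identify the
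tangent spaces along \(\gamma\) by parallel transport, so that \(\gamma'\) is
a constant vector. For \(V\) in a finite-dimensional space of smooth vector
fields along \(\gamma\), let
\[
E(V)=\int_0^1\bigl|\partial_s\exp_{\gamma(s)}V(s)\bigr|^2\,ds.
\]
This is a smooth function of \(V\). By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:length}
E(V)\geq d\bigl(\exp_{\gamma(0)}V(0),\exp_{\gamma(1)}V(1)\bigr)^2.
\end{equation}
The first and second variation formulas for the energy
\cite[Chapter~9]{doCarmo} give the Taylor expansion
\begin{equation}\label{eq:variation}
E(V)=\int_0^1\Bigl(|\gamma'+V'|^2-\Rm(V,\gamma',\gamma',V)\Bigr)ds
+O(\|V\|^3).
\end{equation}
There is no acceleration term at the endpoints, because the curves
\(\varepsilon\mapsto\exp_{\gamma(s)}(\varepsilon V(s))\) are geodesics.

\subsection{Distance comparison}

The first lemma is a form of the Laplacian comparison theorem that is valid
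on the cut locus as well.

\begin{lemma}\label{lem:distance}
Given \(x,z_0\in M\), there is a smooth function \(\rho\geq d(x,\cdot)^2\)
near \(z_0\) such that, at \(z_0\),
\[
\rho=d(x,z_0)^2,\qquad|\nabla\rho|^2=4\rho,\qquad
\nabla^2\rho(\nabla\rho,\nabla\rho)=8\rho,\qquad\Delta\rho\leq2n+K\rho.
\]
\end{lemma}

\begin{proof}
Let \(\gamma\) be a minimizing geodesic from \(x\) to \(z_0\). For small
\(\xi\in T_{z_0}M\), set \(\rho(\exp_{z_0}\xi)=E(V)\) with \(V(s)=s\xi\).
Then \(\rho\geq d(x,\cdot)^2\) by \eqref{eq:length}, and
\[
\rho(\exp_{z_0}\xi)=|\gamma'+\xi|^2
-\int_0^1s^2\Rm(\xi,\gamma',\gamma',\xi)\,ds+O(|\xi|^3)
\]
by \eqref{eq:variation}. At \(z_0\) we read off \(\rho=|\gamma'|^2\),
\(\nabla\rho=2\gamma'\), \(\nabla^2\rho(\gamma',\gamma')=2|\gamma'|^2\) and
\(\Delta\rho\leq2n+\frac23K|\gamma'|^2\).
\end{proof}

\subsection{A Hopf--Lax inequality}

For a bounded function \(u\) on an open set \(\Omega\subset M\), define
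\begin{equation}\label{eq:Q}
Qu(z,t)=\sup_{y\in\Omega}\left\{u(y)-\frac{d(y,z)^2}{2t}\right\},
\qquad z\in M,\quad t>0.
\end{equation}
For functions of \((z,t)\), the Laplacian \(\Delta\) acts on \(z\) only.

\begin{lemma}\label{lem:hopf-lax}
Let \(u\in C^2(\Omega)\) be a bounded solution of \eqref{eq:eh}. Suppose that
the supremum defining \(Qu(z_0,t_0)\) is attained at \(y_0\in\Omega\), and put
\(P=|\nabla u(y_0)|^2\). For each \(\kappa\geq0\) with \(\kappa P\leq1\),
there is a \(C^2\) function \(v\leq Qu\) near \((z_0,t_0)\) such that, at
\((z_0,t_0)\),
\begin{equation}\label{eq:hopf-lax}
v=Qu,\qquad v_t=\frac P2,\qquad
\Delta v+(1+\kappa)v_{tt}\geq-\frac{\kappa^2P^2}{t_0}-Kt_0P.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\gamma\) be a minimizing geodesic from \(z_0\) to \(y_0\), and write
\(\gamma'=t_0q\). The proof of Lemma~\ref{lem:distance} gives a function
\(\rho\) touching \(d(z_0,\cdot)^2\) from above at \(y_0\), with
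\(\nabla\rho(y_0)=2\gamma'\). Since \(u-\rho/(2t_0)\) has a local maximum at
\(y_0\), we have \(\nabla u(y_0)=q\), and so \(|q|^2=P\).

As \(2\kappa-\kappa^2P\geq\kappa\), we can choose \(b\in[0,\kappa]\) with
\(2b-b^2P=\kappa\). For small \((\xi,\tau)\in T_{z_0}M\times\R\), set
\[
\mu=b\ip{\xi}{q},\qquad V(s)=\xi+s(\tau-\mu)q,
\]
and define
\[
v(\exp_{z_0}\xi,\,t_0+\tau)
=u\bigl(\exp_{y_0}V(1)\bigr)-\frac{E(V)}{2(t_0+\tau)}.
\]
By \eqref{eq:length}, \(v\leq Qu\), with equality at \((z_0,t_0)\).

We expand \(v\) to second order in \((\xi,\tau)\). Put \(H=\nabla^2u(y_0)\)
and \(\mathcal R(\xi)=\int_0^1\Rm(\xi,q,q,\xi)\,ds\), a quadratic form with
\(\tr\mathcal R\geq-KP\). By \eqref{eq:variation}, \(E(V)\) equals
\((t_0+\tau-\mu)^2P-t_0^2\mathcal R(\xi)\) up to third-order terms. Hence,
up to errors \(o(|\xi|^2+\tau^2)\),
\begin{align*}
u\bigl(\exp_{y_0}V(1)\bigr)
&=u(y_0)+\ip{q}{\xi}+(\tau-\mu)P+\frac12H\bigl(V(1),V(1)\bigr),\\
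\frac{E(V)}{2(t_0+\tau)}
&=\frac P2\left(t_0+\tau-2\mu+\frac{\mu^2}{t_0}\right)
-\frac{t_0}2\mathcal R(\xi).
\end{align*}
Subtracting, and recalling that \(V(1)=\xi-b\ip{\xi}{q}q+\tau q\), we find at
\((z_0,t_0)\) that \(v_t=P/2\), \(v_{tt}=H(q,q)\), and
\[
\Delta v=\tr H-(2b-b^2P)H(q,q)-\frac{b^2P^2}{t_0}+t_0\tr\mathcal R.
\]
Equation \eqref{eq:eh} at \(y_0\) says that \(\tr H=-H(q,q)\). The first two
terms on the right therefore add up to \(-(1+\kappa)v_{tt}\), and
\eqref{eq:hopf-lax} follows from \(b\leq\kappa\).
\end{proof}

\section{The oscillation gradient estimate}\label{sec:gradient}

It is enough to estimate the gradient at the center of a ball.

\begin{proposition}\label{prop:center}
Let \(u\in C^2(B_{2R}(x))\) be a bounded solution of \eqref{eq:eh}, and put
\(S=\osc_{B_{2R}(x)}u\) and \(\Lambda=nR^{-2}+K\). Then
\(|\nabla u(x)|^2\leq1280\,\Lambda S^2\).
\end{proposition}

\begin{proof}
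We may assume \(S>0\). Take \(\Omega=B_{2R}(x)\) in \eqref{eq:Q}, and set
\[
w=Qu+Q(-u),\qquad r=d(x,\cdot),\qquad T=\frac1{640\,\Lambda S}.
\]
Clearly \(w\leq S\). Let \(r(z)\leq R\) and \(0<t\leq T\). Comparison with
\(y=z\) shows that only points with \(d(y,z)^2\leq2tS\leq R^2/4\) matter in
the suprema defining \(Q(\pm u)(z,t)\). These suprema are therefore attained
in the compact set \(\{r\leq3R/2\}\subset\Omega\). By the uniform continuity
of \(u\) on that set, \(w\) extends continuously to the compact cylinder
\(\{r\leq R\}\times[0,T]\), with \(w(\cdot,0)=0\).

We claim that, on this cylinder,
\begin{equation}\label{eq:barrier}
w(z,t)\leq\chi(t)+\frac{S\,r(z)^2}{R^2},\qquad\text{where}\quad
\chi(t)=S\left(\frac{2t}T-\Bigl(\frac tT\Bigr)^{3/2}\right).
\end{equation}
Since \(\chi\geq0\) and \(\chi(T)=S\), this holds when \(t=0\), \(t=T\) or
\(r=R\). If \eqref{eq:barrier} fails, the difference of its two sides has a
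positive maximum at a point \((z_0,t_0)\) with \(r(z_0)<R\) and \(0<t_0<T\).

Let \(y_\pm\) attain \(Q(\pm u)(z_0,t_0)\), and put
\(P_\pm=|\nabla u(y_\pm)|^2\). For any \(\kappa\geq0\) with
\(\kappa P_\pm\leq1\), Lemma~\ref{lem:hopf-lax} gives functions
\(v_\pm\leq Q(\pm u)\), and Lemma~\ref{lem:distance} gives \(\rho\geq r^2\),
with equality at \((z_0,t_0)\) in each case. Thus the \(C^2\) function
\[
F=v_++v_--\chi(t)-S\rho/R^2
\]
has a local maximum at \((z_0,t_0)\).

Taking \(\kappa=0\) first, the condition \(F_t=0\) yields
\[
P_++P_-=2\chi'(t_0)\leq4S/T.
\]
We may therefore take
\[
\kappa=\frac{\sqrt{t_0T}}{32S},\qquad\text{since then}\quad
\kappa(P_++P_-)\leq\frac18\sqrt{\frac{t_0}T}\leq1.
\]
With this choice \(\chi''(t_0)<0\) and \(-\kappa\chi''(t_0)=3/(128T)\).
Using \eqref{eq:hopf-lax} and Lemma~\ref{lem:distance}, we obtain at
\((z_0,t_0)\)
\begin{align*}
0&\geq\Delta F+(1+\kappa)F_{tt}\\
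&\geq-\kappa\chi''(t_0)-\frac{\kappa^2(P_++P_-)^2}{t_0}
-Kt_0(P_++P_-)-S\left(\frac{2n}{R^2}+K\right)\\
&\geq\frac3{128T}-\frac1{64T}-S\left(\frac{2n}{R^2}+5K\right)
=\frac{3nS}{R^2},
\end{align*}
because \(1/(128T)=5\Lambda S\). This contradiction proves
\eqref{eq:barrier}.

Finally, test \(Q(\pm u)(x,t)\) with \(y=\exp_x(\pm t\nabla u(x))\).
Together with \eqref{eq:barrier} at \(z=x\), this gives
\[
t|\nabla u(x)|^2+o(t)\leq w(x,t)\leq2St/T\qquad\text{as }t\downarrow0.
\]
Hence \(|\nabla u(x)|^2\leq2S/T=1280\,\Lambda S^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
If \(x\in B_R(p)\), then \(B_{2R}(x)\subset B_{4R}(p)\). Apply
Proposition~\ref{prop:center}, and use \(1280<36^2\) and
\(\sqrt\Lambda\leq\sqrt n/R+\sqrt K\).
\end{proof}

\section{The one-sided gradient estimate}\label{sec:one-sided}

Theorem~\ref{thm:one-sided} follows from Theorem~\ref{thm:gradient} and the
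next Harnack inequality, whose constant does not depend on the size of the
solution.

\begin{lemma}\label{lem:harnack}
Let \(\ell>0\) satisfy \(K\ell^2\leq1\), and let \(u\geq0\) be a \(C^2\)
solution of \eqref{eq:eh} near \(\overline{B_{3\ell}(x)}\). Then
\(\sup_{B_{\ell/2}(x)}u\leq C_nu(x)\).
\end{lemma}

\begin{proof}
Let \(y\) maximize \((\ell-d(x,\cdot))^{2n}u\) over
\(\overline{B_\ell(x)}\). If the maximum is zero, there is nothing to prove.
Otherwise \(u(y)>0\) and \(\delta=\frac12(\ell-d(x,y))>0\), and the choice of
\(y\) gives \(0\leq u\leq4^nu(y)\) on \(B_\delta(y)\). By
Theorem~\ref{thm:gradient}, \(|\nabla u|\leq C_nu(y)/\delta\) on
\(B_{\delta/4}(y)\). So there is \(c_n\in(0,\frac14)\), depending only on
\(n\), such that
\begin{equation}\label{eq:core}
u\geq\tfrac12u(y)\quad\text{on }\overline{B_\sigma(y)},
\qquad\sigma=c_n\delta.
\end{equation}

Put \(r=d(y,\cdot)\) and
\(f(s)=\frac12u(y)\sigma^{2n}\bigl(s^{-n}-(2\ell)^{-2n}\bigr)\).
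We claim that \(f(r^2)\leq u\) on the annulus \(\{\sigma\leq r\leq2\ell\}\),
which lies in \(B_{3\ell}(x)\). This holds where \(r=\sigma\) or \(r=2\ell\).
If it fails, \(f(r^2)-u\) has a positive maximum at a point \(z_0\) with
\(\sigma<r(z_0)<2\ell\). Take \(\rho\geq r^2\) near \(z_0\) from
Lemma~\ref{lem:distance}, and let \(h=f(\rho)\). As \(f\) is decreasing,
\(h-u\) has a local maximum at \(z_0\). At this point, therefore,
\(\nabla u=\nabla h=f'\nabla\rho\) and \(\nabla^2u\geq\nabla^2h\). Since
\(\rho f''=(n+1)|f'|\) and \(K\rho\leq4\), we also have there
\begin{align*}
\Delta h&=|f'|\bigl(4(n+1)-\Delta\rho\bigr)\geq2n|f'|>0,\\
\nabla^2h(\nabla\rho,\nabla\rho)&=|f'|\rho\bigl(16(n+1)-8\bigr)>0.
\end{align*}
Hence \(\Delta u+\nabla^2u(\nabla u,\nabla u)>0\) at \(z_0\), contrary to
\eqref{eq:eh}. The claim follows.

Now \(r(x)<\ell\). Using the claim if \(r(x)\geq\sigma\), and \eqref{eq:core}
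otherwise, we get
\(u(x)\geq f(\ell^2)\geq\frac14(\sigma/\ell)^{2n}u(y)\). By the choice of
\(y\), every \(z\in B_{\ell/2}(x)\) then satisfies
\[
(\ell/2)^{2n}u(z)\leq(2\delta)^{2n}u(y)\leq C_n\ell^{2n}u(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
Let \(x\in B_R(p)\) and \(\ell=(R^{-1}+\sqrt K)^{-1}\), so that
\(K\ell^2\leq1\) and \(\overline{B_{3\ell}(x)}\subset B_{4R}(p)\).
Theorem~\ref{thm:gradient} on \(B_{\ell/2}(x)\), followed by
Lemma~\ref{lem:harnack} for \(u-c\), gives
\[
|\nabla u(x)|\leq\frac{C_n}\ell\sup_{B_{\ell/2}(x)}(u-c)
\leq\frac{C_n}\ell\,(u(x)-c).\qedhere
\]
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

The last step is the same as in \cite{JZ}.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
After replacing \(u\) by \(-u\) if necessary, we have
\(u(p)-\inf_{B_R(p)}u=o(R)\). For any \(x\in M\) and \(R>d(p,x)\),
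Theorem~\ref{thm:one-sided} with \(K=0\) shows that
\[
|\nabla u(x)|\leq\frac{C_n}R\Bigl(u(x)-\inf_{B_{4R}(p)}u\Bigr).
\]
The right side tends to zero as \(R\to\infty\), so \(\nabla u\equiv0\) and
\(u\) is constant.
\end{proof}

\end{document}
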